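\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jh}{\hat\jmath}
\newcommand{\om}{\omega}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{The volume operator on gauge-invariant\\ spinfoam boundary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The volume operator of the EPRL spinfoam model is known to match that of loop quantum gravity in a restricted sense: the matrix elements of the squared volume agree between time-gauge states. We compare the \emph{operators} themselves, on the $Spin(4)$- and $SL(2,\mathbb C)$-invariant intertwiners that enter the amplitudes. For any valence, and uniformly in the ratios of the spins, the squared volume (of size $j^3$) has the loop gravity eigenvalues to within $j^2$, up to a $\log\log j$ factor that is absent for generic areas. The usual covariant operator leaks out of the boundary space at order $j^{5/2}$. We find the unique covariant cubic operator for which the leakage drops to $j^2$, and we carry the bounds over to the square root. Both exponents are optimal. In particular the largest eigenvalue of a tetrahedron is displaced by an amount of the order of the level spacing, which we compute.
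\end{abstract}

\section{Introduction}

A spinfoam model can be the covariant form of loop quantum gravity (LQG) only if the two theories assign the same geometry to a boundary state. For the Engle-Pereira-Rovelli-Livine (EPRL) model \cite{EPRL}, Ding and Rovelli \cite{DR1} tested this on the volume \cite{RS,AL}. They built a covariant operator for the squared volume of a Euclidean tetrahedron, and found that its matrix elements between weak solutions of the constraints are those of LQG. They later obtained the Lorentzian version \cite{DR2}, and with Han they extended the boundary space to arbitrary valence \cite{DHR}.

These results leave two gaps. First, the states are in the time gauge and satisfy the boost part of the closure constraint only weakly. The intertwiners in the vertex amplitude are their group averages. Kami\'nski, Kisielowski and Lewandowski showed that the Euclidean averaging map is injective but not isometric \cite{KKL1,KKL2}, and the lack of isometry is the reason it is set aside in \cite{DR2}. Second, the covariant operator does not preserve the boundary space, so its matrix elements there do not determine its square root. For the averaged intertwiners, the closest results we know concern semiclassical states \cite{ABMP,DFMS} and do not control operator norms or spectra. Does the match survive on the gauge-invariant states?

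We show that it does at large spin, and we determine how accurately. Consider a node with $N\ge4$ links and spins $j_a$, and let $j=\max_aj_a$. Let $Q$ be the oriented squared volume of LQG and $V=|Q|^{1/2}$. Let $W$ be the isometry in the polar decomposition of the averaging map. The covariant cubic operators that satisfy the identity of \cite{DR1,DR2} form a family $\Q_t$, $t\in\mathbb R$, defined in Section 3.1, and we set $\mathcal V_t=|\Q_t|^{1/2}$. The operator of \cite{DR1,DR2} has $t=\gamma/(\gamma^2-\eta)$. Here $\gamma>0$ is the Barbero-Immirzi parameter, $\eta=1$ in the Euclidean theory, $\eta=-1$ in the Lorentzian one, and $\gamma^2\neq\eta$. Put
\be
\Lambda=\min_{\pm}\Big|\sum_a\pm j_a\Big|,\qquad \ell=\log\log\Big(16+\frac{j}{1+\Lambda}\Big).
\ee
The factor $\ell$ stays bounded when the spins are rescaled with generic ratios. Throughout, the constants in $\lesssim$, $\asymp$, $O(\cdot)$ and the constants $c>0$ depend only on $\eta,\gamma,N,t$.

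\begin{theorem}
There is $j_0=j_0(\eta,\gamma,N)$ such that, whenever all $j_a\ge j_0$,
\begin{align}
\|W^\dagger\Q_tW-Q\|&\lesssim \ell j^2,\label{T1}\\
\|\Q_tW-WQ\|&\lesssim |t|\,j^{5/2}+\ell j^2,\label{T2}\\
\|\mathcal V_tW-WV\|&\lesssim |t|^{1/2}j^{5/4}+\ell^{1/2}j.\label{T3}
\end{align}
In the Euclidean theory with $\gamma<1$ no threshold $j_0$ is needed.
\end{theorem}

By Weyl's inequality, (\ref{T1}) bounds the differences between the ordered eigenvalues of $W^\dagger\Q_tW$ and of $Q$. The next result shows that the exponents in (\ref{T1}) and (\ref{T2}) cannot be lowered. Write $\eta-\gamma^2=\sigma k$, with $\sigma=\pm1$ and $k>0$.

\begin{theorem}
For a tetrahedron with four equal spins $j\to\infty$,
\be
\max\spec(W^\dagger\Q_tW)-\max\spec Q=\frac{\sigma(1-2\gamma t)}{\sqrt3}\,j^2+o(j^2).\label{T4}
\ee
If $t\ne0$, then moreover
\be
\|(1-WW^\dagger)\Q_tW\|\asymp j^{5/2}.\label{T5}
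\ee
\end{theorem}

We work at a single spacelike node. Section 2 describes the invariant boundary space and estimates its scalar product. The volume operators are introduced in Section 3, where the two theorems are proved.

\section{The boundary space}

\subsection{Constraints and representations}

Each link carries Hermitian rotation and boost generators $L_a,K_a$, with $[K^i,K^l]=i\eta\,\epsilon^{ilp}L^p$. The simplicity and closure constraints are
\be
C_a:=K_a-\gamma L_a=0,\qquad \sum_aL_a=0,\qquad \sum_aK_a=0.
\ee
We use the representations for which simplicity holds exactly in the weak sense \cite{Alex,DR2}:
\be
\begin{array}{ll}
\eta=1,\ \gamma<1:& j_a^\pm=\tfrac12(1\pm\gamma)j_a,\\[1mm]
\eta=1,\ \gamma>1:& j_a^-=\tfrac12(\gamma-1)(j_a+1),\quad j_a^+=j_a+j_a^-,\\[1mm]
\eta=-1:& \text{principal series }\big(j_a,\gamma(j_a+1)\big).
\end{array}
\ee
In the Euclidean cases the $j_a^\pm$ are positive half-integers and we assume $\sum_aj_a^\pm\in\mathbb Z$, since otherwise there are no invariants. The first case has $\sigma=1$ and the other two have $\sigma=-1$.

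Let $Y$ be the isometric embedding of the spins $j_a$ into these representations, and let $\K=\mathrm{Inv}_{SU(2)}(\otimes_a\mathcal H_{j_a})\ne0$ be the LQG intertwiner space. In all cases $j_a$ is an extreme spin of the representation and $K_a\cdot L_a=\gamma j_a(j_a+1)$. Hence $Y^\dagger C_aY=0$, and $C_a$ sends spin $j_a$ to spin $j_a'=j_a-\sigma$. With $\jh_a=\max(j_a,j_a')$, the other Casimir gives $Y^\dagger C_a^2Y=k\jh_a$. The Wigner-Eckart theorem and the commutator $[C^i,C^l]=i\epsilon^{ilp}(\sigma kL-2\gamma C)^p$ then give, on each link,
\be
Y^\dagger C^iC^lY=\frac{k}{2\jh-\sigma}\Big(\jh^2\delta^{il}-\tfrac12\{L^i,L^l\}\Big)+\frac{i\sigma k}2\,\epsilon^{ilp}L^p.\label{CC}
\ee

\subsection{Strong closure}

The boundary space of \cite{DR1,DR2} is $Y\K$. We impose closure strongly by group averaging. For $SU(2)$-finite vectors $\Xi,\Xi'$ in the algebraic tensor product of the link representations, set
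\be
\la P\Xi',P\Xi\ra=\int \mathrm dg\,\la\Xi',g\,\Xi\ra .\label{avg}
\ee
For $Spin(4)$, $P$ is a multiple of the projector on invariants. For $SL(2,\mathbb C)$ the integral converges because each link contributes a factor $O((1+r)e^{-r})$ at rapidity $r$. It is also nonnegative: the vectors are sections over $(S^2)^N$, the group acts properly on configurations of distinct points, and (\ref{avg}) unfolds to an $L^2$ product on the quotient.

Dividing by null vectors and completing gives the Hilbert space of invariant intertwiners, in which $P\Xi$ is the class of $\Xi$. Symmetric invariant polynomials in the generators descend to symmetric operators on it. We define
\be
\iota=PY|_{\K},\qquad G=\iota^\dagger\iota,\qquad W=\iota\,G^{-1/2}.
\ee
Equation (\ref{norms}) below shows that $G$ is invertible in our range of spins.

Let $(\sn,\cs,\ct)=(\sin,\cos,\cot)$ and $I=[-\frac\pi2,\frac\pi2]$ if $\eta=1$. If $\eta=-1$, take the hyperbolic functions and $I=\mathbb R$. On $SU(2)$-invariant vectors the Cartan decomposition reduces (\ref{avg}) to a single integral, as in the booster functions of \cite{Spez}. Since $\sum_aL_a^z=0$ there, with a suitable normalization of $\mathrm dg$,
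\be
\la P\Xi',P\Xi\ra=\int_I\mathrm d\mu\;\Big\la\Xi',\prod_ae^{irC_a^z}\,\Xi\Big\ra,\qquad \mathrm d\mu=\sn^2r\,\mathrm dr.\label{radial}
\ee
The integrand is diagonal in the magnetic numbers $m_a$. This is what allows estimates that are uniform in the spins.

\subsection{A single link}

In this subsection $j$ is the spin of one link. For $|m|\le j$ put $x=j+1-|m|$ and
\be
d(r)=\la j,m|e^{irC^z}|j,m\ra,\qquad v=-d''(0)=k\,\frac{\jh^2-m^2}{2\jh-\sigma}.
\ee
Thus $x-1\lesssim v\lesssim x$, and $v\gtrsim1$ unless $v=0$. Choose phases so that $C^z|j,m\ra=\sqrt v\,|j',m\ra$. The other matrix elements of $e^{irC^z}$ between the spins $j,j'$ are then $-id'/\sqrt v$ and $-d''/v$. For $\sigma=-1$ there are also the two \emph{edge} vectors $|j+1,\pm(j+1)\ra$, to which we assign $x=1$.

\begin{lemma}
(a) On $I$, all these matrix elements are $\lesssim e^{-cx\min(r^2,|r|)}$. For $\eta=-1$ they are also $\lesssim e^{-3|r|/4}$.

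(b) On a fixed complex disc $|r|\le r_0$, $\log d$ is holomorphic and $O(v)$, and
\be
\log d=-\tfrac12vr^2-\tfrac i6\kappa r^3+O(v|r|^4),\qquad \kappa=\frac{2\sigma\gamma m}{\jh-\sigma}\,v.\label{cum}
\ee

(c) If $\sigma=-1$ and $j\to\infty$ at fixed $x$, then $d\to u^x$ for $m>0$ and $d\to\bar u^x$ for $m<0$, pointwise on $I$, where
\be
u(r)=\frac{e^{i\gamma r}}{\cs r+i\gamma\sn r}.
\ee
\end{lemma}

\begin{proof}
In (b) it suffices to prove $\log d=O(v)$. The expansion then follows from Cauchy's estimates, with $\kappa=v\la j',m|C^z|j',m\ra$ fixed by the value of $K\cdot L$. We take the three cases in turn.

\emph{Euclidean, $\gamma<1$.} In the state $|j,m\ra$ we have $C^z=2(m^+-\E m^+)$, and $j^++m^+$ has a hypergeometric law with at most $x$ values. A hypergeometric variable is a sum of independent Bernoulli variables \cite{VM}. Hence
\[
d=\prod_{l=1}^{x-1}b_l,\qquad b_l=e^{-2ip_lr}\big(1-p_l+p_le^{2ir}\big),\qquad 0\le p_l\le1 .
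\]
With $\nu_l=4p_l(1-p_l)$ we have $v=\sum_l\nu_l$ and, for real $r$,
\[
|b_l|\le e^{-\frac12\nu_l\sin^2r},\qquad |b_l'|\le\nu_l|r|,\qquad |b_l''|\le\nu_l .
\]
So $d$, $d'$, $d''$ are bounded by constants times $e^{-\frac12v\sin^2r}$, multiplied by $1$, $v|r|$, $v+v^2r^2$ respectively. This gives (a). For complex $|r|\le1$ we have $b_l-1=O(\nu_l|r|^2)$, which gives (b).

\emph{Lorentzian.} Realize the representation on homogeneous functions of a spinor $(z_0,z_1)$ \cite{Ruhl}. The vectors of weight $m$ become $L^2$ functions of $\tau=\log|z_0/z_1|$, with $K^z=-i\partial_\tau$, and $|j,m\ra$ becomes
\be
\phi(\tau)\propto e^{m\tau}(\cosh\tau)^{-\Delta},\qquad\Delta=\jh(1-i\gamma).
\ee
Under $|\phi|^2\mathrm d\tau$, the variable $y=\frac12(1+\tanh\tau)$ has the law $\mathrm{Beta}(\jh+m,\jh-m)$. Up to a phase, $|j',m\ra$ is $\phi$ times $(y-\E y)/\sqrt{\mathrm{Var}\,y}$. The moments of this factor are bounded by universal constants, because the law is log-concave. The product formula for $\Gamma$ gives, for $|b|\le 7x/8$,
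\[
\E e^{2b\tau}\;\E e^{-2b\tau}=\prod_\pm\prod_{l\ge0}\Big(1-\frac{b^2}{(\jh\pm m+l)^2}\Big)^{-1}\le e^{O(b^2/x)} .
\]
Let $\phi_1,\phi_2$ be any two of these unit vectors of weight $m$. For $r\ge0$ and $0\le b\le3x/4$, the Cauchy-Schwarz inequality, followed by H\"older's with exponents $7$ and $7/6$, gives
\[
|\la\phi_1,e^{irK^z}\phi_2\ra|\le e^{-br}\,\|e^{-b\tau}\phi_1\|\,\|e^{b\tau}\phi_2\|\lesssim e^{-br+O(b^2/x)} .
\]
The choices $b=cx\min(r,1)$ and $b=3/4$ prove (a). An edge vector has the modulus of $\phi$ with $(j,m)$ replaced by $(j+1,\pm j)$, so the same argument covers it.

For (b) we derive a differential equation. Let $D(r)=\int\bar\phi(\tau)\phi(\tau+r)\mathrm d\tau=e^{i\gamma mr}d(r)$, and let $[\,\cdot\,]$ denote an insertion in this integral. With $T_r=\tanh(\tau+r)$, integration by parts gives
\[
D'=[m-\Delta T_r]=-[m-\bar\Delta T_0],\qquad D''=-[(m-\bar\Delta T_0)(m-\Delta T_r)] .
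\]
Using $1-T_0T_r=(T_r-T_0)\coth r$, we obtain
\be
d''+2(i\gamma m+\jh\ct r)\,d'+(2\jh+1)v\,d=0 .\label{ode}
\ee
Therefore $\zeta=d'/d$ solves
\[
\zeta(r)=-vr-r\int_0^1\theta^{2\jh}\,(\zeta^2+2\chi\zeta)(\theta r)\,\mathrm d\theta,\qquad \chi(r)=i\gamma m+\jh\Big(\ct r-\frac1r\Big).
\]
Both $v$ and $\chi$ are $O(\jh)$. For small $r_0$ the right side is thus a contraction on the holomorphic functions with $|\zeta|\le v$ on $|r|\le r_0$. This proves (b).

For (c), divide (\ref{ode}) by $2\jh\,d$ and use this bound on $\zeta$. For $m>0$ we find, near $r=0$,
\be
\zeta\to-\frac{kx}{\ct r+i\gamma}=x\,\frac{u'}u .\label{uprime}
\ee
All moments of $C^z$ therefore converge to those of a law with analytic characteristic function $u^x$, and $d\to u^x$ on the whole real line. Reversing $m$ conjugates $d$.

\emph{Euclidean, $\gamma>1$.} The squared Clebsch-Gordan coefficients for $j=j^+-j^-$ are proportional to $\binom{j+m+l}{l}\binom{j-m+l'}{l'}$, where $l=j^--m^-$ and $l'=j^-+m^-$, and $K^z=m+l-l'$. With $y$ as above, this says
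\[
D(r)=e^{imr}\,\E\big(ye^{ir}+(1-y)e^{-ir}\big)^{(\gamma-1)\jh}.
\]
This is the Lorentzian $D(r)=e^{mr}\E(ye^r+(1-y)e^{-r})^{-\Delta}$ continued by $r\to ir$, $\gamma\to-i\gamma$ (compare \cite{Wick}). So (\ref{ode}) holds with $\ct=\cot$, and (b) and (c) follow as before.

Part (b) gives (a) on a small fixed interval $[0,r_1]$. By (\ref{ode}), $|d'|^2+(2\jh+1)v|d|^2$ is nonincreasing on $(0,\frac\pi2]$. Hence $|d|\lesssim e^{-cx}$ on $[r_1,\frac\pi2]$. Since $|d''''|\le d''''(0)\lesssim x^2$, interpolation between $d$ and $d''''$ gives the same bound for $d'$ and $d''$, with a smaller $c$. For edge vectors (a) is trivial, as $I$ is bounded.
\end{proof}

\subsection{The node}

For $m=(m_a)$ with $\sum_am_a=0$, set
\be
\om=\sum_ax_a,\qquad v=\sum_av_a,\qquad\kappa=\sum_a\kappa_a,\qquad F=\prod_ad_a .
\ee
We regard functions of $m$ as operators. The weight $\om$ is small when all the fluxes are nearly aligned with the $z$ axis, and $v\asymp\om$ once $\om\ge2N$. By Lemma 1(a) and $N\ge4$, any product of one matrix element per link, multiplied by $\sn^2r$, is
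\be
\lesssim r^2e^{-c\om\min(r^2,|r|)} .\label{env}
\ee
Put $\rho_a=-id_a'/(v_ad_a)$. By (\ref{cum}), $\rho_a=ir-\kappa_ar^2/(2v_a)+O(|r|^3)$. Laplace's method, with the tails controlled by (\ref{env}), gives for large $\om$ and $a\neq b$
\be
\begin{aligned}
f&:=\int F\,\mathrm d\mu=\sqrt{2\pi}\,v^{-3/2}+O(\om^{-2}),\\
f_a&:=-\int F\,\frac{d_a''}{v_ad_a}\,\mathrm d\mu=\sqrt{2\pi}\,\big(v^{-3/2}-3v_av^{-5/2}\big)+O(\om^{-2}),\\
h_a&:=\int F\rho_a\,\mathrm d\mu=\sqrt{2\pi}\,\Big(\frac52\,\kappa\,v^{-7/2}-\frac{3\kappa_a}{2v_a}\,v^{-5/2}\Big)+O(\om^{-3}),\\
h_{ab}&:=\int F\rho_a\rho_b\,\mathrm d\mu=-3\sqrt{2\pi}\,v^{-5/2}+O(\om^{-3}).
\end{aligned}\label{laplace}
\ee
Quantities with an index $a$ for which $v_a=0$ are set to zero. The leading term of $h_a$ is odd in $r$ and has dropped out, so $|h_a|\lesssim\om^{-5/2}$ for all $m$.

\begin{lemma}
For the spins of Theorem 1, $f\asymp\om^{-3/2}$ for all $m$.
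\end{lemma}

\begin{proof}
By (\ref{env}) and (\ref{laplace}), we only need $f\gtrsim1$ for bounded $\om$.

Let $\sigma=1$. Then $\sum_aC_a^z=2(S-\E S)$, where $S$ is a sum of at most $\om$ independent Bernoulli variables. The mean $\E S$ is an integer, because $\sum_am_a=0$ and $\sum_aj_a^+\in\mathbb Z$. If $\pi_l$ is the probability of $S=\E S+l$, then $f=\frac\pi4(2\pi_0-\pi_1-\pi_{-1})$. By Darroch's theorem \cite{Darroch}, an integer mean of such a sum is its unique mode, so $f>0$. The Bernoulli parameters range over a compact set, which makes the bound uniform.

Let $\sigma=-1$. For bounded $\om$ there are finitely many choices of the $x_a$ and of the signs of the $m_a$. By Lemma 1(c) and (\ref{env}), as $\min_aj_a\to\infty$,
\[
f\to f_\infty=\int_I\sn^2r\;u^{A}\,\bar u^{A'}\,\mathrm dr,\qquad A=\sum_{m_a>0}x_a,\quad A'=\sum_{m_a<0}x_a .
\]
Here $A+A'\ge4$, and $A,A'\ge1$ because $\sum_am_a=0$. We may assume $A\ge A'$. From (\ref{uprime}), $u'/u=-k\sn r\,e^{-i\gamma r}u$ and $(u'/u)'=-ke^{-2i\gamma r}u^2$. Hence
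\[
f_\infty=\begin{cases}
\dfrac1{k^2(A-1)(A'-1)}\displaystyle\int_I(u^{A-1})'\;\overline{(u^{A'-1})'}\,\mathrm dr,&A'\ge2,\\[4mm]
\dfrac1{k(A-1)}\displaystyle\int_Iu^{A-1}\;\overline{e^{-2i\gamma r}u^2}\,\mathrm dr,&A'=1,
\end{cases}
\]
after an integration by parts in the second line.

Both integrals are positive by Parseval's identity. For $\eta=-1$, $u$ is a positive multiple of $e^{i\gamma r}/\cosh(r+i\arctan\gamma)$, whose Fourier transform is everywhere positive. For $\eta=1$, $u$ is a geometric series with positive coefficients at the frequencies $\gamma-1-2l$, $l\ge0$. In that case the frequencies of the two factors differ by even integers, since $(A-A')(\gamma-1)=\sum_a\pm2j_a^-$.
\end{proof}

Define the weighted norm $\|\Xi\|_\om=\|\om^{-3/4}\,\Xi\|$. From (\ref{radial}), (\ref{env}) and Lemma 2,
\be
\|\iota\psi\|\asymp\|\psi\|_\om,\qquad \|P\Xi\|\lesssim\|\Xi\|_\om,\label{norms}
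\ee
for every $\psi\in\K$ and every $SU(2)$-invariant $\Xi$ that has only the spins $j_a,j_a'$ on link $a$.

\section{The Volume}

\subsection{The covariant operators}

Fix coefficients $\epsilon_{abc}\in\{0,\pm1\}$ and put
\be
q(X)=\sum_{a<b<c}\epsilon_{abc}\,X_a\cdot(X_b\times X_c),\qquad Q=q(L)|_\K .
\ee
Then $V=|Q|^{1/2}$ is the Ashtekar-Lewandowski volume \cite{AL}. We omit a numerical multiple of $\gamma^{3/2}$ that is common to all our volume operators. For a tetrahedron we take $q(X)=X_1\cdot(X_2\times X_3)$.

Let $s=\sqrt\eta$. Up to a common factor, the chiral parts of the area bivector ${}^*B_a$ are
\be
B_a^\pm=\frac{L_a\pm sK_a}{1\pm s\gamma}=L_a+\beta_\pm C_a,\qquad\beta_\pm=\frac{\pm s}{1\pm s\gamma}.
\ee
The invariant trilinear forms on the Lie algebra are spanned by the two chiral triple products. The covariant operators that reduce to $q(L)$ at $C_a=0$ are therefore
\be
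\Q_t=\alpha_+\,q(B^+)+\alpha_-\,q(B^-),\qquad\alpha_++\alpha_-=1,\qquad \alpha_+\beta_++\alpha_-\beta_-=t .
\ee
The trace $\epsilon^{abc}\,\mathrm{Tr}[{}^*B_a{}^*B_b{}^*B_c]$ of \cite{DR1,DR2} has $\alpha_\pm=\frac12$. The operator $\Q_0$ has $\alpha_\pm=\frac12(1\pm s\gamma)$. It is obtained by replacing one factor ${}^*B$ in that trace by $\gamma J$, where $J=(L,K)$ is the momentum bivector.

Let $Q_p$ be the part of $q(L+C)$ of degree $p$ in $C$. The $\beta_\pm$ are the roots of $\sigma k\beta^2+2\gamma\beta-1$, so
\be
\Q_t=q(L)+t\,Q_1+t_2\,Q_2+t_3\,Q_3,\qquad t_2=\frac{\sigma(1-2\gamma t)}k,\quad t_3=\frac{\sigma(t-2\gamma t_2)}k .\label{expand}
\ee
Thus $\Q_t$ is symmetric for real $t$. The factors in each term act on different links, so $Y^\dagger\Q_tY=Q$ for every $t$. This is the identity of \cite{DR1,DR2}, and it does not distinguish between the members of the family.

In the Lorentzian theory $\Q_t$ is unbounded. We define $\mathcal V_t=(\Q_t^*\overline{\Q_t})^{1/4}$, which requires no choice of self-adjoint extension.

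\subsection{Comparison with the canonical operator}

We now prove Theorem 1. The object to estimate is the remainder
\be
R=\Q_t\iota-\iota Q=P\,(tQ_1+t_2Q_2+t_3Q_3)\,Y .
\ee

\emph{The norm of the remainder.} In the magnetic basis $L_a$ has entries $O(j)$, while $C_aY$ has entries $O(j^{1/2})$ by (\ref{CC}). Each changes $m_a$ by at most one, and hence changes $\om$ by a bounded factor. The vector $Q_pY\psi$ is of the kind allowed in (\ref{norms}), so
\be
\|PQ_pY\psi\|\lesssim j^{3-p/2}\|\iota\psi\|,\qquad \|R\psi\|\lesssim\big(|t|j^{5/2}+j^2\big)\|\iota\psi\| .\label{strong}
\ee

\emph{Its component along the boundary space.} Write $Q_1=\sum_aC_a\cdot w_a$, with $w_a=\partial q/\partial L_a$. By (\ref{radial}) and the definition of $h_a$,
\be
\la\iota\psi',PQ_1Y\psi\ra=\sum_a\big\la\psi',\,h_a\,(Y^\dagger C_a^zC_aY)\cdot w_a\,\psi\big\ra .\label{Q1}
\ee
The entries of $Y^\dagger C_a^zC_aY$ are $O(\sqrt{v_aj})=O(\sqrt{\om j})$. Each term of a component of $w_a$ contains a transverse generator $L^x$ or $L^y$, whose entries are $O(\sqrt{\om j})$. The operator in (\ref{Q1}) thus has boundedly many entries in each row and column, of size
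\[
\om^{-5/2}\cdot\sqrt{\om j}\cdot j\sqrt{\om j}=j^2\,\om^{-3/2}.
\]
This is $j^2$ times the weight in the scalar product. Using (\ref{strong}) for $Q_2$ and $Q_3$, we conclude that
\be
|\la\iota\psi',R\psi\ra|\lesssim j^2\,\|\iota\psi'\|\,\|\iota\psi\| .\label{weak}
\ee

\emph{From $\iota$ to $W$.} Let $X=G^{1/2}QG^{-1/2}$. Equations (\ref{strong}) and (\ref{weak}) say that
\be
\|\Q_tW-WX\|\lesssim|t|j^{5/2}+j^2,\qquad\|W^\dagger\Q_tW-X\|\lesssim j^2.\label{WX}
\ee
Since $W^\dagger\Q_tW$ is Hermitian, $\|X-X^\dagger\|\lesssim j^2$. Let $\mathsf D=\frac12[\log G,\,\cdot\,]$. Then $X=e^{\mathsf D}Q$ and $X^\dagger=e^{-\mathsf D}Q$, so
\[
X-Q=\tfrac12\big(1+\tanh(\mathsf D/2)\big)(X-X^\dagger).
\]
The condition $\sum_am_a=0$ implies $N+\Lambda\le\om\le N(j+1)$. By (\ref{norms}), $\|\mathsf D\|\le2^M$ for an integer $M\lesssim\ell$. With $\vartheta(y)=\tanh y-\tanh(y/2)$,
\[
\tanh(\mathsf D/2)=\sum_{p=1}^M\vartheta(2^{-p}\mathsf D)+\tanh(2^{-M-1}\mathsf D).
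\]
The maps $e^{iy\mathsf D}$ preserve the operator norm and $\vartheta$ has an integrable Fourier transform. Each term of the sum is therefore bounded by a universal constant. The last term is bounded by its power series. Hence $\|X-Q\|\lesssim\ell j^2$, and (\ref{WX}) gives (\ref{T1}) and (\ref{T2}).

\emph{The square root.} This step is an elementary case of the operator H\"older estimates of \cite{AP}. Let $\varepsilon=\|\Q_tW-WQ\|$, and introduce
\[
\mathsf A=\begin{pmatrix}0&\Q_t^*\\ \overline{\Q_t}&0\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}0&Q\\Q&0\end{pmatrix},\qquad \mathsf W=W\oplus W .
\]
The operators $\mathsf A,\mathsf B$ are self-adjoint and $\|\mathsf{AW}-\mathsf{WB}\|=\varepsilon$. For $\chi_y(\lambda)=\lambda^2/(\lambda^2+y^2)$, the resolvent identity and $0\le\chi_y\le1$ give
\[
\|\chi_y(\mathsf A)\mathsf W-\mathsf W\chi_y(\mathsf B)\|\le\min(1,\varepsilon/y).
\]
Now $|\lambda|^{1/2}=\frac{\sqrt2}\pi\int_0^\infty\chi_y(\lambda)\,y^{-1/2}\mathrm dy$. Integrating and taking the upper diagonal block, we get $\|\mathcal V_tW-WV\|\le2\sqrt\varepsilon$. This is (\ref{T3}), and Theorem 1 is proved.

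\subsection{The tetrahedron with equal areas}

We turn to Theorem 2, so $N=4$ and $j_a=j$. On closed configurations of four unit vectors $n_a$,
\[
q=\tfrac14\,p\,(4-p^2)\sin\varphi,
\]
where $p=|n_1+n_2|$ and $\varphi$ is the bending angle about $n_1+n_2$ \cite{BH}. The only positive critical value is the maximum $q_0=4/(3\sqrt3)$, attained at the regular tetrahedron.

In the recoupling basis $Q$ is tridiagonal with zero diagonal. Its off-diagonal entries have moduli \cite{LL,BH}
\[
\frac{l^2\big((2j+1)^2-l^2\big)}{4\sqrt{4l^2-1}},\qquad l=1,\dots,2j .
\]
Row sums show that $\|Q\|\le(q_0+o(1))j^3$. Wave packets centered at $l=2j/\sqrt3$ show that the spectrum of $Q/j^3$ becomes dense in $[-q_0,q_0]$.

\emph{Localization.} Consider a sequence of unit vectors $\psi\in\K$ and numbers $\lambda$ such that
\be
\|(Q-\lambda)\psi\|_\om\lesssim j^2\|\psi\|_\om,\qquad\lambda/j^3\to q_*>0 .\label{quasi}
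\ee
The operators $L_a/j$ commute in the limit. Along a subsequence, the expectation values of polynomials in them converge to integrals against a probability measure $\nu$. This measure is rotation invariant and is carried by closed configurations. By polynomial approximation the same holds with additional factors that are continuous functions of $m/j$.

The region of small $\om$ is negligible for such a sequence. Indeed, each term of $Q$ contains two transverse generators, so $Q$ has entries $O(j^2\om)$ and changes $\om$ by at most $2$. For a small fixed $\delta$ and $b\le2\delta j$, (\ref{quasi}) then gives
\[
\|1_{\om\le b}\,\psi\|_\om\le\tfrac12\|1_{\om\le b+2}\,\psi\|_\om+O(j^{-1})\|\psi\|_\om .
\]
Iterating, $\|1_{\om\le\delta j}\,\psi\|_\om\lesssim j^{-1}\|\psi\|_\om$. It follows that $\|\psi\|_\om\asymp j^{-3/4}$ and $\|(Q-\lambda)\psi\|\lesssim j^2$, so $\nu$ is carried by $q=q_*$.

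The estimates of Section 3.2 were made entry by entry in the weighted norm. We may therefore discard $\om\le\delta j$ and use (\ref{laplace}) on the rest. Let $\hat z$ be the unit vector of the $z$ axis, $\Pi_a=1-n_an_a^T$ and $H=\frac k2\sum_a\Pi_a$. By (\ref{CC}) and (\ref{cum}), the limiting functions are
\be
\begin{gathered}
\frac1j\,Y^\dagger C_a^zC_aY\to\frac k2\,\xi_a,\qquad \xi_a=\Pi_a\hat z+i\sigma\,n_a\times\hat z,\\
\frac vj\to\hat z\cdot H\hat z,\qquad\frac{\kappa_a}{v_a}\to2\sigma\gamma\;\hat z\cdot n_a .
\end{gathered}\label{symbols}
\ee
Since $\nu$ is rotation invariant, we may average over the direction $\hat z$. We denote this average by $\mathrm{av}$.

\emph{The largest eigenvalue.} Let $q_*=q_0$. Then $\nu$ is carried by regular tetrahedra, where $n_a\cdot n_b=-\frac13$ and $H=\frac{4k}3$. Consequently
\[
\|\iota\psi\|^2=f_0\,(1+o(1)),\qquad f_0=\sqrt{2\pi}\,(4kj/3)^{-3/2}.
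\]
We evaluate $\la\iota\psi,R\psi\ra$ to order $f_0j^2$. The term $Q_3$ is negligible by (\ref{strong}).

The term $Q_1$ is given by (\ref{Q1}), and both parts of $h_a$ average to zero. For the first, the limit of $\kappa/j$ is a function of $\hat z$ with tetrahedral symmetry while $\xi_a$ is linear in $\hat z$. For the second, $\mathrm{av}\,(\hat z\cdot n_a)\,\xi_a=\frac13(\Pi_an_a+i\sigma\,n_a\times n_a)=0$.

The term $Q_2$ gives the sum, over cyclic permutations $(a,b,c)$ of $(1,2,3)$, of the expectation values of
\[
h_{ab}\,(Y^\dagger C_a^zC_aY)\cdot\big((Y^\dagger C_b^zC_bY)\times L_c\big).
\]
Using $\mathrm{av}\,\hat z\hat z^T=\frac13$, we find
\[
\mathrm{Re}\;\mathrm{av}\;\xi_a\cdot(\xi_b\times n_c)=\tfrac13\,(n_a\cdot n_b-1)\,q_0=-\tfrac49\,q_0 .
\]
The real part of this term, divided by $f_0$, is therefore asymptotic to
\[
-\frac3{4kj/3}\cdot\Big(\frac{kj}2\Big)^2j\cdot3\cdot\Big(-\frac49\,q_0\Big)=\frac{k\,j^2}{\sqrt3}.
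\]
With the coefficient $t_2$ from (\ref{expand}),
\be
\mathrm{Re}\,\la\iota\psi,R\psi\ra=f_0\big(\mathcal Aj^2+o(j^2)\big),\qquad\mathcal A=\frac{\sigma(1-2\gamma t)}{\sqrt3}.
\ee

Next, $\la\iota\psi,\iota(Q-\lambda)\psi\ra=\la\psi,f\,(Q-\lambda)\psi\ra$, and here $f$ may be replaced by $f_0$. The error is at most
\[
\|\om^{3/2}(f-f_0)\psi\|_\om\;\|(Q-\lambda)\psi\|_\om=o(f_0j^2),
\]
because $\om^{3/2}(f-f_0)$ is bounded and its limit vanishes on regular tetrahedra. Altogether,
\be
f_0^{-1}\la\iota\psi,(\Q_t-\lambda)\iota\psi\ra=\la\psi,Q\psi\ra-\lambda+\mathcal Aj^2+o(j^2).\label{key}
\ee

Let $\lambda_{\rm can}$ and $\lambda_{\rm cov}$ be the largest eigenvalues of $Q$ and of $W^\dagger\Q_tW$. Apply (\ref{key}) to a top eigenvector of $Q$, with $\lambda=\lambda_{\rm can}$. The variational principle gives $\lambda_{\rm cov}\ge\lambda_{\rm can}+\mathcal Aj^2+o(j^2)$.

Conversely, take $\lambda=\lambda_{\rm cov}$ and a unit vector $\psi$ with $\iota^\dagger(\Q_t-\lambda)\iota\psi=0$. Then $G(Q-\lambda)\psi=-\iota^\dagger R\psi$. Pairing with $(Q-\lambda)\psi$ and using (\ref{weak}) gives the bound in (\ref{quasi}), and $q_*=q_0$ by (\ref{T1}). The left side of (\ref{key}) now vanishes, so $\lambda_{\rm cov}\le\lambda_{\rm can}+\mathcal Aj^2+o(j^2)$. This proves (\ref{T4}).

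\emph{The leakage.} Take eigenvectors of $Q$ with $q_*=q_0/2$, and let $\Xi_a=C_a\cdot Yw_a\psi$. Edge vectors contribute negligibly, since $\nu$ gives no mass to $n_a=\pm\hat z$. Apart from them, (\ref{radial}) gives
\[
\|PQ_1Y\psi\|^2=\sum_a\la\Xi_a,f_a\,\Xi_a\ra+\sum_{a\ne b}\big\la Y^\dagger C_a^z\Xi_a,\,h_{ab}\,Y^\dagger C_b^z\Xi_b\big\ra .
\]
Insert (\ref{laplace}) and (\ref{symbols}), where now $w_a=\partial q/\partial n_a$. Rotation invariance of $q$ gives $\sum_an_a\times w_a=0$. Hence $\frac k2\sum_a\xi_a\cdot w_a=\hat z\cdot w$, with $w=\frac k2\sum_a\Pi_aw_a$. The Gaussian integral in polar coordinates gives
\[
\mathrm{av}\,(\hat z\cdot H\hat z)^{-3/2}=\frac1{\sqrt{\det H}},\qquad
\mathrm{av}\;3\,\hat z\hat z^T(\hat z\cdot H\hat z)^{-5/2}=\frac{H^{-1}}{\sqrt{\det H}} .
\]
We obtain
\[
j^{-7/2}\|PQ_1Y\psi\|^2\to\int\frac{\sqrt{2\pi}\,\mathrm d\nu}{\sqrt{\det H}}\Big(\frac k2\sum_a|\Pi_aw_a|^2-w\cdot H^{-1}w\Big).
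\]
The bracket equals $\frac k2\min_{\theta\in\mathbb R^3}\sum_a|\Pi_a(w_a-\theta)|^2$. It vanishes only at critical points of $q$ subject to closure, with $\theta$ as the Lagrange multiplier. Since $q_0/2$ is not a critical value, the limit is positive.

As $\|\iota\psi\|^2\asymp j^{-3/2}$, we get $\|R\psi\|\gtrsim j^{5/2}\|\iota\psi\|$ for $t\ne0$. By (\ref{weak}), the component of $R\psi$ along the boundary space is only $O(j^2)\|\iota\psi\|$. Together with (\ref{strong}) this proves (\ref{T5}), and Theorem 2.

\medskip

For the operator of \cite{DR1,DR2}, the displacement (\ref{T4}) reads
\be
\lambda_{\rm cov}-\lambda_{\rm can}=\frac{\gamma^2+\eta}{|\gamma^2-\eta|}\,\frac{j^2}{\sqrt3}+o(j^2),
\ee
to be compared with the mean level spacing $q_0j^2$ of $Q$. No operator in the family matches LQG exactly, however the states are identified: for $t\ne0$ it does not preserve the invariant boundary space, and for $t=0$ its spectrum there is displaced. We have not determined whether the factor $\ell$ can be removed, or whether (\ref{T3}) is optimal.

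The best match is given by $\mathcal V_0$. On the gauge-invariant boundary space it acts as the LQG volume, of size $j^{3/2}$, up to an error $O(\ell^{1/2}j)$ in operator norm, in both signatures and at every valence.

\end{document}
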